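\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A note on greedy search for matroid intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguy\~{\^e}n showed that Cunningham's algorithm finds a largest common independent set of two matroids of rank $r$ on $n$ elements with $O(nr\log^2 r)$ independence queries. We give a short self-contained proof, with the bound $O(nr\log r)$, by counting the elements that one pass of the greedy algorithm rejects.
\end{abstract}

\section{Introduction}

Let $M_1=(E,\I_1)$ and $M_2=(E,\I_2)$ be matroids on $n$ elements with rank functions $r_1,r_2$, and let $r\ge 2$ be the larger of their ranks. Each matroid is given by an oracle that answers an independence query in time $T_{ind}$. Matroid intersection asks for a largest set in $\I_1\cap\I_2$. We write $p$ for the size of such a set.

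An augmenting path algorithm grows a set $S\in\I_1\cap\I_2$, initially empty. For $y\in S$ and $x\notin S$, the \emph{exchange graph} of $S$ has the arc $(y,x)$ when $S-y+x\in\I_1$ and the arc $(x,y)$ when $S-y+x\in\I_2$. We call $x\notin S$ a \emph{source} when $S+x\in\I_1$ and a \emph{sink} when $S+x\in\I_2$. Thus the in-neighbors of a non-source $x\notin S$ are the other elements of the unique $M_1$-circuit in $S+x$. The same holds for the out-neighbors of a non-sink, with $M_2$ in place of $M_1$.

Cunningham's algorithm~\cite{Cunningham86}, in the basic form studied in~\cite{Nguyen19}, repeatedly replaces $S$ by the symmetric difference $S\Delta P$, where $P$ is a shortest path from the sources to the sinks. The replacement is valid for any path without shortcuts. This fact is classical (see~\cite{Lawler75}), and we include its proof.

\begin{lemma}\label{lem:augment}
Let $P=x_0,y_1,x_1,\dots,y_k,x_k$ be a path on which $x_0$ is the only source and $x_k$ is the only sink. If no vertex of $P$ has an arc to a later vertex other than its successor, then $S\Delta P$ is a common independent set of size $|S|+1$.
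\end{lemma}
\begin{proof}
For $i\ge1$, the $M_1$-circuit in $S+x_i$ contains $y_i$ and avoids $y_1,\dots,y_{i-1}$. So in $M_1$ the set $S\Delta P$ spans $y_k,y_{k-1},\dots,y_1$ in turn. It therefore spans the independent set $S+x_0$, and it is independent because it has the same size. For $M_2$, read the path backwards.
\end{proof}

Nguy\~{\^e}n~\cite{Nguyen19} implemented Cunningham's algorithm in time $O(nr\log^2r\,(T_{ind}+r))$, using breadth-first search (BFS), two binary search routines, and Cunningham's lemma on the length of shortest augmenting paths. Independently, Chakrabarty et al.~\cite{CLSSW19} obtained $O(nr\log r)$ queries from binary search and a lemma on the monotonicity of distances under augmentation. More involved algorithms, also built on binary search, use fewer queries~\cite{BBMN21,Blikstad21}. The bound below is therefore known, and our contribution is its proof.

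\begin{theorem}\label{thm:main}
Matroid intersection can be solved by augmenting paths with $O(nr\log r)$ queries and in time $O(nr\log r\,(T_{ind}+r))$. The same bounds hold if every path must be a shortest one, that is, for Cunningham's algorithm.
\end{theorem}

The binary searches serve to find all the neighbors of the vertices reached so far. We observe that it is enough to find $p-|S|$ new ones at a time, and that the greedy algorithm does so. One rank count then gives both the optimality of the output and the bound on the depth of the search, and neither the length lemma nor the monotonicity lemma is needed. The first statement of the theorem uses no binary search. The second uses one, to complete the BFS layers.

The test in Case~1 below and that binary search come from~\cite{Nguyen19,CLSSW19}, and the harmonic sum goes back to~\cite{Cunningham86}. The rank count uses the easy direction of Edmonds' min--max theorem~\cite{Edmonds70}. Greedy passes similar to ours appear in the augmenting set routines of~\cite{CLSSW19,Blikstad21}, between BFS layers computed beforehand. Greedy passes also drive the auction of Blikstad and Tu~\cite{BT25}, who bound its error by a similar count. That auction, like the one of Huang and Kobayashi~\cite{HK26}, is an approximation algorithm. We have not seen the greedy algorithm used as a replacement for BFS.

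\section{Implementation of the search}

Fix $S$. The search marks vertices in steps $d=0,1,2,\dots$. Let $R$ be the set of marked vertices, initially empty, and let $T=S\setminus R$ be the unmarked part of $S$. There are two kinds of steps.

\paragraph{Case 1.} The step number is even. Mark every unmarked $x\notin S$ with $T+x\in\I_1$. If one of them is a sink, stop the search and augment $S$ as in Claim~\ref{cl:path}.

\paragraph{Case 2.} The step number is odd. Run the greedy algorithm in $M_2$ on the elements of $R$ followed by those of $T$, accepting an element whenever the accepted set stays independent. Let $U$ be the set of rejected elements of $T$. If $U=\emptyset$, output $S$. Otherwise mark $U$.

\begin{claim}\label{cl:greedy}
In Case 2, we have $|U|\ge p-|S|$, and every $u\in U$ has an in-neighbor in $R$.
\end{claim}
\begin{proof}
Here $R$ and $T$ denote the sets at the start of the step. No sink is marked, so $S$ is an $M_2$-basis of $R\cup T$ and the greedy algorithm accepts $|S|$ elements. Of these, $r_2(R)$ lie in $R$ and $|T|-|U|$ lie in $T$. By the preceding step, $T$ spans $E\setminus R$ in $M_1$. Splitting a largest common independent set between $E\setminus R$ and $R$ gives
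\[
p\;\le\; r_1(E\setminus R)+r_2(R)\;=\;|T|+r_2(R)\;=\;|S|+|U|.
\]

In $M_2$, a rejected element $u\in T$ is spanned by $(S\cup R)-u$ but not by $S-u$. Hence some $x\in R\setminus S$ is not spanned by $S-u$, which means that $(x,u)$ is an arc.
\end{proof}

\begin{claim}\label{cl:path}
If step $d$ marks a sink, then $dn$ further queries suffice to find a path that has at most $d$ arcs and satisfies the hypotheses of Lemma~\ref{lem:augment}.
\end{claim}
\begin{proof}
Step $0$ marks exactly the sources. Every vertex marked later has an in-neighbor marked in an earlier step. In Case~2 this is Claim~\ref{cl:greedy}. In Case~1 it holds because the $M_1$-circuit in $S+x$ does not fit inside $T+x$.

Start at the sink and, until a source is reached, move to the earliest marked in-neighbor of the current vertex. Testing the marked vertices in order costs at most $n$ queries per move. Each move goes back at least one step, so there are at most $d$ moves. The resulting path has only one source, and it has only one sink because none was marked before step $d$. It has no shortcut, since a shortcut into $v$ would come from a vertex marked earlier than the predecessor chosen for $v$.
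\end{proof}

\begin{claim}\label{cl:time}
The algorithm outputs a set of size $p$, using $O(nr\log r)$ queries and $O(nr\log r\,(T_{ind}+r))$ time.
\end{claim}
\begin{proof}
Let $s=|S|$. If $s<p$, then by Claim~\ref{cl:greedy} every odd step removes at least $p-s$ elements from $T$, which starts with $s$ elements. So the search marks a sink within $2s/(p-s)+1\le 2p/(p-s)$ steps, and $S$ grows by one. If $s=p$, no augmentation is possible, and since $T$ can shrink at most $p$ times, $S$ is output within $2p+2$ steps. The number of steps in all searches together is at most
\[
\sum_{s=0}^{p-1}\frac{2p}{p-s}+2p+2=O(r\log r).
\]
Each step costs $O(n)$ queries, including its share of Claim~\ref{cl:path}. Each queried set has at most $r+1$ elements and can be written down in $O(r)$ time, and the other bookkeeping takes $O(n)$ time per step.
\end{proof}

\paragraph{Shortest paths.} For the second statement of Theorem~\ref{thm:main}, let Case~2 use the set of \emph{all} out-neighbors of $R$ in $T$ in place of $U$. This set contains $U$, so it too satisfies Claim~\ref{cl:greedy}, and Claim~\ref{cl:path} and the count of steps are unaffected. Case~1 already marks all out-neighbors of $R\cap S$. The search is now BFS from the sources, so the path of Claim~\ref{cl:path} is a shortest one.

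To mark these out-neighbors, take each $x\in R\setminus S$ in turn, and let $C$ be the $M_2$-circuit in $S+x$. While $(S\setminus T)+x\in\I_2$, that is, while $C$ meets $T$, find by binary search the shortest prefix $T'$ of $T$ (in any fixed order) with $(S\setminus T)\cup T'\cup\{x\}\notin\I_2$. The last element of $T'$ lies in $C$; mark it, which removes it from $T$. This takes at most $n$ queries per step, plus $O(\log r)$ for each element of $S$ that gets marked. Over the $p+1$ searches the latter add up to $O(p^2\log r)=O(nr\log r)$ queries, each again prepared in $O(r)$ time. This proves Theorem~\ref{thm:main}.\qed

\end{document}
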